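\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sw}{\mathsf w}
\newcommand{\se}{\mathsf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}

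\title[Bourgain--Wang solutions with arbitrary residue]{Multi-bubble Bourgain--Wang solutions with arbitrary residue in all dimensions $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing $L^2$-critical Schr\"odinger equation with lower order perturbations that are only continuous in time. In every dimension $d\ge3$ we show that each $H^1$ function is the residue of a solution which blows up at the pseudo-conformal scale, at any given finite set of points and with any given frequencies. The same holds for each $L^2$ function and almost every choice of the points. No smallness or flatness at the singularities is assumed. For $d\ge5$ and H\"older continuous perturbations, at almost all points the phases can be prescribed too, and the solution is then unique without any assumption on the rate of convergence. This yields multi-solitons with arbitrary $L^2$ radiation for almost all velocities. In dimensions one and two we remove the smallness and decoupling conditions from the existence theorem of R\"ockner, Su and Zhang.
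\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper is about the equation
\begin{equation}\label{eq}
i\partial_tv+\Delta v+a_1\cdot\nabla v+a_0v+|v|^{4/d}v=0\quad\text{on }\R^d,
\end{equation}
where
\[
a_1=2i\nabla\Phi,\qquad a_0=-|\nabla\Phi|^2+i\Delta\Phi,\qquad \Phi(t,x)=\sum_{l=1}^N\phi_l(x)h_l(t),
\]
with real $\phi_l\in C_b^\infty$ and real continuous $h_l$. For $\Phi=0$ it is the nonlinear Schr\"odinger equation (NLS). If the $h_l$ are Brownian paths, then $X=e^{i\Phi}v$ is the pathwise solution of the stochastic equation (SNLS) $i\,dX+(\Delta X+|X|^{4/d}X)dt=-X\circ d\Phi$.

Let $Q$ be the ground state of $\Delta Q-Q+Q^{1+4/d}=0$. NLS has the explicit blow-up solutions
\[
S_k(t,x)=(w_k(T-t))^{-d/2}Q\Big(\frac{x-x_k}{w_k(T-t)}\Big)\exp\Big(-\frac{i|x-x_k|^2}{4(T-t)}+\frac i{w_k^2(T-t)}\Big),
\]
with singularity $x_k\in\R^d$ and frequency $w_k>0$. Given a \emph{residue} $z^*\in L^2$, let $z$ be the local solution of \eqref{eq} with $z(T)=z^*$. We look for solutions with
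\begin{equation}\label{asy}
\Big\|v(t)-\sum_{k=1}^Ke^{i\vartheta_k}S_k(t)-z(t)\Big\|_{L^2}\to0\quad\text{as }t\uparrow T.
\end{equation}
They satisfy $|v(t)|^2\rightharpoonup\sum_k\|Q\|_{L^2}^2\delta_{x_k}+|z^*|^2$. Merle and Rapha\"el \cite{MR} conjectured that the mass of every $H^1$ blow-up solution of NLS splits in this way into atoms and an $L^2$ residue; see the recent preprint \cite{LZ}. Our question is the converse one: which residues occur?

Bourgain and Wang \cite{BW} found the first examples, for NLS with $d=1,2$ and smooth residues vanishing to high order at the singularity. Their stability properties were studied in \cite{KS,MRS}. The case $z^*=0$ with several bubbles goes back to Merle \cite{M}; see also \cite{SZ,CSZ}. For $d=1$, Martel and Naumkin \cite{MN} realized a particular residue which vanishes only to first order. Some vanishing is necessary in that dimension, at least for even solutions of mass close to that of $Q$ \cite{MR,MN}.

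The result closest to ours is the main theorem of R\"ockner, Su and Zhang \cite{RSZ}. They construct solutions of \eqref{eq} satisfying \eqref{asy}, with rates in $L^2$ and in $\Sigma=H^1\cap\la x\ra^{-1}L^2$, under the following conditions.
\begin{itemize}
\item The dimension is $1$ or $2$.
\item The residue is small in $H^{2n+2+d}\cap\la x\ra^{-1}H^1$, and its derivatives up to order $2n$ vanish at each $x_k$. Here $n\ge4$ if $d=1$ and $n\ge3$ if $d=2$.
\item The derivatives of the $\phi_l$ up to order $5$ vanish at each $x_k$.
\item The $w_k$ are almost equal, or the $x_k$ are far apart.
\end{itemize}
With more flatness they prove uniqueness among solutions converging at the rate $(T-t)^{4+}$.

We show that in dimensions $d\ge3$ none of the last three conditions is needed, and that the residue may have the critical regularity $L^2$.

\smallskip\noindent{\bf Notations.}
We set $p=2+4/d$, $f(v)=|v|^{4/d}v$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\la u,v\ra={\rm Re}\int u\bar v$. Operators are real-linear, $f'$ is the real differential of $f$, and $\Lambda=\frac d2+y\cdot\nabla$. A solution on an interval $I$ belongs to $C(I;L^2)\cap L^p_{loc}(I;L^p)$. The letter $c$ stands for small positive constants.

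\subsection{Formulation of main results}
As in \cite{RSZ}, the local theory requires
\begin{equation}\tag{H}
\lim_{|x|\to\infty}\la x\ra^2|\partial^\upsilon\phi_l(x)|=0\quad\text{for all }\upsilon\ne0,
\end{equation}
and this is assumed throughout. We denote by $\nu\ge0$ an exponent such that
\begin{equation}\label{nu}
|\nabla^2\Phi(t,x)-\nabla^2\Phi(T,x)|\ls(T-t+|x-x_k|)^\nu,\qquad1\le k\le K.
\end{equation}
This always holds with $\nu=0$. It holds if the $h_l$ are $\nu$-H\"older at $T$, and it holds with $\nu=1$ if all $\nabla^2\phi_l(x_k)$ vanish. Put $\sigma_3=5/6$, and $\sigma_d=d/(d+2)$ for $d\ge4$.

\begin{theorem}\label{main}
Let $d\ge3$ and $z^*\in L^2$. There are Lebesgue null sets $E,E'\subset\R^d$ such that the following holds for all $K\ge1$, all distinct $x_1,\dots,x_K$ and all $w_1,\dots,w_K>0$.

$(i)$ \emph{Existence.} If no $x_k$ lies in $E$, then \eqref{eq} has a solution on some interval $[T-t_0,T)$ which satisfies \eqref{asy} with time dependent phases $\vartheta_k=\vartheta_k(t)$. The set $E$ is empty if $z^*\in H^\sigma$ for some $\sigma>\sigma_d$, in particular if $z^*\in H^1$.

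$(ii)$ \emph{Uniqueness.} Let $d\ge5$ and $\nu>0$. If no $x_k$ lies in $E'$, then for all constants $\vartheta_k\in\R$ there is a solution satisfying \eqref{asy}, and any two such solutions coincide near $T$.
\end{theorem}

The sets $E,E'$ are described by the explicit condition \eqref{reg} on $z$. In the dimensions of \cite{RSZ} we obtain the following.

\begin{theorem}\label{low}
Let $d\le2$, $n\ge1$ and $\nu>1/4$. Let $x_1,\dots,x_K$ be distinct, and let $z^*\in H^{2n+2+d}$ satisfy $\partial^\upsilon z^*(x_k)=0$ for $|\upsilon|\le2n$. Then for all $w_k>0$ there is a solution satisfying \eqref{asy} with time dependent phases. If $n\ge2$ and $\nu>1/2$, the phases can be any prescribed constants.
\end{theorem}

\begin{remark}
Several questions remain open. We do not know whether $E$ can be nonempty, nor whether the phases must depend on time for a general $H^1$ residue. Uniqueness is not proved for $d\le4$. Theorem \ref{low} still requires some flatness of $z^*$, and it does not include the $\Sigma$ estimate of \cite{RSZ}.
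\end{remark}

\noindent{\bf Application 1: The NLS case.}

\begin{theorem}\label{nls}
Let $\Phi=0$.

$(i)$ If $d\ge3$ and $z^*\in H^1$, the solution constructed in Theorem \ref{main}$(i)$ is in $C([T-t_0,T);H^1)$, and $\|\nabla v(t)\|\approx(T-t)^{-1}$.

$(ii)$ If $d=4$ and $z^*\in L^2$, then for points outside a null set the phases in Theorem \ref{main}$(i)$ can be any prescribed constants.

$(iii)$ If $d\ge5$ and $z^*\in H^2$, then $E'$ is empty.
\end{theorem}

The pseudo-conformal transform $u(t,x)=t^{-d/2}v(T-\frac1t,\frac xt)e^{i|x|^2/4t}$ preserves NLS and $L^2$ distances. It sends $S_k$ to the soliton with velocity $x_k$,
\[
W_k(t,x)=w_k^{-d/2}Q\big((x-x_kt)/w_k\big)e^{i(\frac12x_k\cdot x-\frac14|x_k|^2t+w_k^{-2}t)}.
\]
It sends $e^{i(t-T)\Delta}z^*$ to $e^{it\Delta}u_+$, where $z^*\mapsto u_+$ is unitary on $L^2$ and maps $H^\sigma$ onto $\la x\ra^{-\sigma}L^2$. So the next theorem is a restatement of Theorems \ref{main} and \ref{nls}.

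\begin{theorem}[Non-pure multi-solitons]
Let $d\ge4$ and $u_+\in L^2$. For all distinct velocities outside a null set, and all $w_k>0$ and $\vartheta_k\in\R$, NLS has a solution with
\[
\Big\|u(t)-\sum_ke^{i\vartheta_k}W_k(t)-e^{it\Delta}u_+\Big\|\to0\quad\text{as }t\to\infty.
\]
If $d\ge5$, it is unique, and no velocity is excluded when $\la x\ra^2u_+\in L^2$. With time dependent phases, existence holds for all $d\ge3$, and no velocity is excluded when $\la x\ra u_+\in L^2$.
\end{theorem}

\noindent{\bf Application 2: The SNLS case.}
Almost surely, Brownian paths satisfy \eqref{nu} for every $T>0$ and every $\nu<1/2$. Theorem \ref{main} and the first assertion of Theorem \ref{low} therefore apply pathwise to $v=e^{-i\Phi}X$, with no condition on the noise at the singularities.

\smallskip\noindent{\bf Sketch of proof.}
As in \cite{M,RS,RSZ}, we start approximate solutions close to the singular time and prove uniform bounds by modulation. The generalized energy of \cite{RS,RSZ} is not available for rough residues. We use two other tools.

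The first is a Strichartz estimate for the linearization around $K$ modulated bubbles. Slowly varying parameters and distant bubbles are treated as small perturbations of a Volterra operator. This follows an idea of Beceanu \cite{Be}; compare also \cite{RSS,GNT}. The estimate needs spectral information at $Q$. Embedded eigenvalues are excluded by a theorem of Kim \cite{K}. Internal modes and threshold resonances were excluded by Perelman \cite{P} for $d=1$, and by Li \cite{Li}, with numerical help, for $d\le10$. We give an analytic argument for all $d\ge3$.

The second tool concerns the mass which a bubble exchanges with the radiation. It must be $o((T-t)^2)$ on average, or else the scale is lost, and the direct bound is too large. We remove its quadratic part by a normal form, built from the linear invariant known in physics as the Bogoliubov particle number. Corrections in the same spirit appear in \cite{Cu,MN}. This invariant is also coercive in $L^2$, and for $d\le2$ it takes the place of the first tool.

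Section \ref{s2} contains the geometrical decomposition, and Section \ref{s3} the two tools. Existence is proved in Section \ref{s4} and uniqueness in Section \ref{s5}. The Appendix treats the linearized operator.

\section{Geometrical decomposition}\label{s2}

\subsection{Preliminaries}
We replace $v$ by $u(t)=e^{-i\Phi(T)}\overline{v(T-t)}$, and transform $z$ in the same way without renaming it. The equation becomes
\begin{equation}\label{equ}
i\partial_tu+\Delta_Au+f(u)=0,\qquad\Delta_A=(\nabla+iA)^2,\quad A(t)=\nabla\Phi(T)-\nabla\Phi(T-t),
\end{equation}
for $0<t\le t_0$, and $|\nabla A|\ls(t+|x-x_k|)^\nu$. The factor $e^{-i\Phi(T)}$ changes a bubble by a constant phase and an error $O(t)$ in $L^2$. From now on $S_k$ denotes the time reversed bubble, with a constant phase $\vartheta_k$ included.

We put $ds=dt/t^2$, and write $L^j_s$ for Lebesgue spaces in time with this measure. The symbol $o(1)$ denotes quantities tending to $0$ with $t_0$. Implicit constants do not depend on $t_0$ or on the initial time.

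For $d\ge3$ let
\[
\bS=L^\infty L^2\cap L^2L^{\frac{2d}{d-2}}\subset L^p_{t,x},\qquad\bS'=L^1L^2+L^{p'}_{t,x}+L^2L^{\frac{2d}{d+2}}.
\]
For $d\le2$ let $\bS=L^\infty L^2\cap L^p_{t,x}$ and $\bS'=L^1L^2+L^{p'}_{t,x}$. Let $H^\sigma_b=\la x\ra^{-b}H^\sigma$. On $[t_1,t_2]\subset[0,t_0]$ we have
\begin{equation}\label{str}
\|u\|_{\bS\cap L^2H^{1/2}_{-1}}\ls\|u(t_1)\|+\|(i\partial_t+\Delta_A)u\|_{\bS'+L^2H^{-1/2}_1}.
\end{equation}
For $A=0$ these are the Strichartz and local smoothing estimates \cite{KT,IK,MMT}. By (H), the operator $\Delta_A-\Delta:H^{1/2}_{-1}\to H^{-1/2}_1$ has norm $o(1)$. This gives \eqref{str} in general. It also shows that the Duhamel operators of $\Delta_A$ and $\Delta$ differ by $o(1)$ as maps $\bS'\to\bS$. The usual $L^2$ theory follows: solutions lie locally in $\bS$, and they continue as long as their $L^p_{t,x}$ norm is finite.

Let $V=f'(Q)$, $L=1-\Delta-V$ and $\cL=-iL$. On real and imaginary parts, $L$ acts as $L_+=1-\Delta-(1+\frac4d)Q^{4/d}$ and $L_-=1-\Delta-Q^{4/d}$. We use the following facts \cite{W,Kw,CGNT}. With a radial function $\rho$,
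\[
\begin{gathered}
L_+\nabla Q=0,\quad L_+\Lambda Q=-2Q,\quad L_+\rho=-|y|^2Q,\\
L_-Q=0,\quad L_-(yQ)=-2\nabla Q,\quad L_-(|y|^2Q)=-4\Lambda Q.
\end{gathered}
\]
The elements of $\cN={\rm span}_\R\{iQ,\Lambda Q,i|y|^2Q,\rho,\nabla Q,iyQ\}$ and all their derivatives are $O(Q^{1-\ve})$ for each $\ve>0$. We have $L^2=\cN\oplus(i\cN)^\perp$. The corresponding projection $\Pi$ onto $\cN$ commutes with $\cL$, and
\begin{equation}\label{coer}
\la L\vf,\vf\ra\ge c\|\vf\|_{H^1}^2\quad\text{if }\Pi\vf=0.
\end{equation}

\subsection{Modulation equations}
We omit the index $k$ when possible. For parameters $(\lambda,\alpha,\beta,\mu,\theta)$, with $\alpha,\beta\in\R^d$, define the unitary map
\[
\cT\vf(x)=\lambda^{-d/2}e^{i\Theta(y)}\vf(y),\qquad y=\frac{x-\alpha}\lambda,\quad\Theta=\theta+\lambda\beta\cdot y+\tfrac14\lambda\mu|y|^2.
\]
The \emph{exact parameters} $(w_kt,x_k,0,w_k,\vartheta_k-w_k^{-2}t^{-1})$ give $\cT Q=S_k$. We always work in the range
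\begin{equation}\label{range}
\Big|\frac\lambda{w_kt}-1\Big|+\frac{|\alpha-x_k|}t+t|\beta|+t|\mu|\le\ve_0,
\end{equation}
where $\ve_0$ is a small constant. Let $A_k=A(t,x_k)$. For an absolutely continuous path of parameters, define $m=(m_1,\dots,m_5)$ by
\begin{equation}\label{ode}
\begin{gathered}
\dot\lambda=\mu+\frac{m_1}\lambda,\qquad\dot\alpha=2\beta+2A_k+\frac{m_2}\lambda,\qquad\dot\theta=\frac{1+m_3}{\lambda^2}+|\beta|^2-|A_k|^2+\frac{\beta\cdot m_2}\lambda,\\
\dot\beta=\frac{m_4}{\lambda^3}+\frac{\mu m_2}{2\lambda^2},\qquad\dot\mu=\frac{4m_5}{\lambda^3}+\frac{\mu m_1}{\lambda^2}.
\end{gathered}
\end{equation}
Differentiation gives
\begin{equation}\label{frame}
(i\partial_t+\Delta_A)\cT\vf=\lambda^{-2}\cT(i\lambda^2\partial_t+\Delta-1-\cM+\cP)\vf,
\end{equation}
with the symmetric operators
\[
\cM=im_1\Lambda+im_2\cdot\nabla+m_3+m_4\cdot y+m_5|y|^2,\qquad\cP=2i\mathbf a\cdot\nabla+i\,{\rm div}_y\mathbf a+\mathbf c.
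\]
Here $\mathbf a=\lambda(A-A_k)$ and $\mathbf c=-\lambda\mathbf a\cdot(2\beta+2A_k+\mu y)-|\mathbf a|^2$ are real. They satisfy
\[
|\mathbf a|+|\nabla_y\mathbf a|\ls t^{2+\nu}\la y\ra^{1+\nu},\qquad|\mathbf c|\ls t^{3+\nu}(1+|\beta|+|\mu|)\la y\ra^{2+\nu}.
\]

For a solution $u$ of \eqref{equ} we write
\[
u=U+z+R,\qquad U=\sum_kU_k,\quad U_k=\cT_kQ,\qquad\eta_k=\cT_k^{-1}u-Q.
\]
With $\cQ(\eta)=f(Q+\eta)-f(Q)-V\eta$, equation \eqref{frame} becomes
\begin{equation}\label{eqeta}
\lambda^2\partial_t\eta=\cL\eta+i\cQ(\eta)-i(\cM-\cP)(Q+\eta).
\end{equation}
We impose orthogonality on $\eta_k$, which contains $z$, and not on $R$:
\begin{equation}\label{orth}
\la\eta_k,\psi\ra=0\quad\text{for }\psi\in\{|y|^2Q,\ yQ,\ i\rho,\ i\nabla Q,\ i\Lambda Q\}.
\end{equation}
Then $\|\Pi\eta_k\|\ls|M_k|$, where $M_k=\la\eta_k,Q\ra$ is the localized mass.

Fix a large $\gamma\ge d$, and let $\sw=\la y\ra^{-\gamma}$ and $\sw_k=\la(x-x_k)/t\ra^{-\gamma}$. For $2\le j\le p$ put
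\[
\se=\sum_k\|\sw^2\eta_k\|,\quad\se_j=\sum_k\|\sw\eta_k\|_{L^j},\quad\cE=(\se+t^{2+\nu})^2+1_{d\le3}\sum_k\int e^{-c|y|}|\eta_k|^{p-1}.
\]
H\"older's inequality gives $\se\ls\se_j$. The other bubbles contribute $O(t^\gamma)$ to $\sw\eta_k$. We take $\gamma$ so large that this is negligible everywhere below.

\begin{lemma}\label{mod}
A decomposition satisfying \eqref{orth} continues uniquely, with absolutely continuous parameters, as long as \eqref{range} holds and $\se\le\ve_0$. For each $k$,
\begin{gather}
|m|\ls|M|+\cE+t^{2+\nu},\qquad t^2|\dot M|\ls\cE,\label{m1}\\
|m_4|+\big|\,\|yQ\|^2m_5+2M\big|\ls\cE+t^{3+\nu}(1+|\beta|+|\mu|).\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
The map $m\mapsto(\la i\cM Q,\psi\ra)_\psi$, with $\psi$ as in \eqref{orth}, is triangular. It is invertible because $\la\Lambda Q,|y|^2Q\ra=2\la Q,\rho\ra=-\|yQ\|^2$, $\la\partial_jQ,y_jQ\ra\ne0$ and $\la Q,\Lambda Q\ra=0$. Replacing $Q$ by $Q+\eta$ changes it by $O(\se)$. So the implicit function theorem gives the first claim.

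Now pair \eqref{eqeta} with these $\psi$ and with $Q$. We have $\la\cL\eta,\psi\ra=\la\eta,L(i\psi)\ra$. This equals $2M$ for $\psi=i\Lambda Q$, and it vanishes in all other cases. The nonlinear term contributes $O(\cE)$, since $|\cQ(\eta)|\ls Q^{4/d-1}|\eta|^2+1_{d\le3}|\eta|^{p-1}$. This proves the bound on $m$, and hence $\se(|m|+t^{2+\nu})\ls\cE$. The bound on $\dot M$ follows from $\la i(\cM-\cP)Q,Q\ra=0$. For \eqref{m2} take $\psi=i\nabla Q$ and $\psi=i\Lambda Q$. For imaginary $\psi$, only $\mathbf c$ contributes to $\la i\cP Q,\psi\ra$.
\end{proof}

\subsection{Estimates of profiles}
We call $x_k$ \emph{regular of order $\kappa_0$} if, for large $\gamma$,
\begin{equation}\label{reg}
\|t^{-1}\sw_kz\|_{L^2((0,\tau)\times\R^d)}+\|\sw_kz\|_{L^p((0,\tau)\times\R^d)}=O(\tau^{\kappa_0})\quad\text{as }\tau\to0.
\end{equation}
Let $\kappa_d=2/\min(3,p)$. We define $E$ as the set of points which are regular of no order larger than $\kappa_d$. We define $E'$ in the same way, with $3/2$ in place of $\kappa_d$.

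\begin{lemma}[The regular profile]\label{z}
$(i)$ If $d\ge3$, almost every point is regular of every order less than $d/p$. Hence $E$ is null, and $E'$ is null for $d\ge5$.

$(ii)$ If $d\ge3$ and $z^*\in H^\sigma$ with $\sigma>\sigma_d$, then $E=\emptyset$.

$(iii)$ If $d\ge5$, $\Phi=0$ and $z^*\in H^2$, then $E'=\emptyset$.

$(iv)$ In the setting of Theorem \ref{low}, $z$ is bounded and $|z(t,x)|\ls t^{n+1}\la(x-x_k)/t\ra^{2n+1}$.
\end{lemma}

\begin{proof}
$(i)$ Integrate over $x_k\in\R^d$ the square of the first norm in \eqref{reg} and the $p$-th power of the second. The results are $O(\tau^{d-1})$ and $O(\tau^d)$. Apply Chebyshev's inequality and the Borel--Cantelli lemma to dyadic $\tau$, and note that $d/p\le(d-1)/2$. For $d=3,4,5$ the number $d/p$ equals $9/10$, $4/3$, $25/14$, and it increases with $d$.

$(ii)$ We may assume $\sigma<\min(1,d/p)$. Apply \eqref{str} to $z(\cdot+b)-z$, where $|b|\le1$. The translation of $A$ produces a source $O(|b|)$ in $L^2H^{-1/2}_1$. The nonlinear term is absorbed, since $\|z\|_{L^p_{t,x}}=o(1)$. Thus $\|z(\cdot+b)-z\|_\bS\ls|b|^\sigma$, and the Littlewood--Paley pieces satisfy $\|z_N\|_\bS\ls N^{-\sigma}$ for dyadic $N\ge1$. By H\"older's and Bernstein's inequalities, the two norms in \eqref{reg} are bounded by
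\[
\sum_NN^{-\sigma}\min\big(1,(\tau N)^{\frac d2-1},\tau^{\frac{d-1}2}N^{\frac d2}\big)\quad\text{and}\quad\sum_NN^{-\sigma}\min\big(1,(\tau N)^{\frac dp}\big).
\]
This gives the order $\sigma$ if $d\ge4$, and $\frac14+\frac\sigma2$ if $d=3$. Both exceed $\kappa_d$.

$(iii)$ By the $H^2$ theory \cite[Section 4.8]{Ca}, $z\in L^\infty H^2$ and $\partial_tz\in L^bL^r$ for admissible $(b,r)$. Also $f(z)\in L^\infty L^r$ for $r>2$ close to $2$. So $z\in L^bW^{2,r}$ for an admissible pair with large finite $b$. Sobolev's and H\"older's inequalities give $\|\sw_kz\|\ls t^{2+2/b}\|z\|_{W^{2,r}}$ and $\|\sw_kz\|_{L^p}\ls t^{2-2/p}\|z\|_{H^2}$. Hence \eqref{reg} holds with $\kappa_0=\min(\frac32+\frac1b,2-\frac1p)$.

$(iv)$ Here $f$ is a polynomial. The energy method gives $z\in L^\infty H^{2n+2+d}\subset L^\infty C_b^{2n+2}$ for short times. Let $b_j(t)=\max_{|\upsilon|\le j}|\partial^\upsilon z(t,x_k)|$. The equation gives $b_j(t)\ls\int_0^tb_{j+2}$ for $j\le2n$. Thus $b_j\ls t^{n+1-\lceil j/2\rceil}$, and Taylor's formula gives the claim.
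\end{proof}

\noindent{\bf The remainder.} Let $\cV=\sum_kf'(U_k)=\sum_k\lambda_k^{-2}\cT_kV\cT_k^{-1}$. Then
\begin{equation}\label{eqR}
(i\partial_t+\Delta_A+\cV)R=\sum_k\lambda_k^{-2}\cT_k(\cM_k-\cP_k)Q-H_1-H_2,
\end{equation}
where
\[
H_1=f(U+z)-f(z)-\sum_kf(U_k)+(f'(U)-\cV)R,\qquad H_2=f(u)-f(U+z)-f'(U)R.
\]
At each point, all but one of the $U_k$ are exponentially small. So, up to a term $O(e^{-c/t})$ in $L^2$,
\begin{equation}\label{H1}
|H_1|\ls|U|^{4/d}|z|+1_{d\le3}|U||z|^{4/d}\ls\sum_k\big(t^{-2}\sw_k^2|z|+|\sw_kz|^{p-1}\big).
\end{equation}
Since $f'$ is continuous and homogeneous, for every $\ve>0$ we have
\begin{equation}\label{H2}
|f'(U+g)-f'(U)|\le\ve|U|^{4/d}+C_\ve|g|^{4/d}.
\end{equation}

\section{Corrected mass and Strichartz estimates}\label{s3}

\subsection{The corrected mass}
The next lemma is proved in the Appendix.

\begin{lemma}\label{B}
There is a symmetric operator $B$ such that $e^{c\la y\ra}Be^{c\la y\ra}:L^2\to H^1$ is bounded, and
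\[
\la B\cL\vf,\vf\ra=-\la iV\vf,\vf\ra,\qquad\|\vf\|^2+\la B\vf,\vf\ra\ge c\|(1-\Pi)\vf\|^2.
\]
\end{lemma}

Consequently, if $\lambda^2\partial_t\vf=\cL\vf-i(\cM-\cP)\vf+G$, then
\begin{equation}\label{Bid}
\lambda^2\frac d{dt}\la B\vf,\vf\ra=-2\la iV\vf,\vf\ra+2\la B\vf,G\ra+O\big((|m|+t^{2+\nu})\|\sw^2\vf\|^2\big).
\end{equation}
Indeed, $\cM-\cP$ is symmetric and of first order, so it can be moved onto $B\vf$. For $L^2$ solutions, \eqref{Bid} is justified by smoothing the data and the source in the linear equation for $\cT\vf$, and passing to the limit with \eqref{str}.

Fix $q\in(2,\min(3,p))$, close to the right endpoint. Define $\widetilde M_k=2M_k-\la B\eta_k,\eta_k\ra$.

\begin{proposition}\label{mass}
In the setting of Lemma \ref{mod},
\[
t^2\Big|\frac d{dt}\widetilde M_k\Big|\ls\se|\widetilde M_k|+\se_q^q+\se_p^p+t^{2+\nu}\se.
\]
\end{proposition}

\begin{proof}
By \eqref{eqeta}, $\lambda^2\dot M=\la i\cQ(\eta),Q\ra+O(\se(|m|+t^{2+\nu}))$. Moreover,
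\[
\la i\cQ(\eta),Q\ra=-\int Q\big(|Q+\eta|^{4/d}-Q^{4/d}\big){\rm Im}\,\eta,\qquad\la iV\eta,\eta\ra=\frac4d\int Q^{4/d}\,{\rm Re}\,\eta\,{\rm Im}\,\eta.
\]
The integrand of their sum is $O(Q^{4/d-1}|\eta|^3)$ where $|\eta|\le Q/2$. Elsewhere it is $O(Q|\eta|^{p-1}+Q^{4/d}|\eta|^2)$. In both cases it is $O(e^{-c|y|}(|\eta|^q+|\eta|^p))$.

Now use \eqref{Bid} with $G=i\cQ(\eta)-i(\cM-\cP)Q$. Since $|\cQ(\eta)|\ls|\eta|^{q-1}+|\eta|^{p-1}$ and $H^1\subset L^q\cap L^p$, we have $|\la B\eta,i\cQ(\eta)\ra|\ls\se(\se_q^{q-1}+\se_p^{p-1})$. The terms $\la iV\eta,\eta\ra$ cancel, and we get
\[
t^2\Big|\frac d{dt}\widetilde M\Big|\ls\se_q^q+\se_p^p+\se(|m|+t^{2+\nu}).
\]
Finally, $|m|\ls|\widetilde M|+\cE+t^{2+\nu}$ and $\se\cE\ls\se_q^q+\se_p^p+t^{2+\nu}\se$.
\end{proof}

\subsection{Strichartz estimates around the bubbles}
Let $d\ge3$. We damp the null space by setting $iV^\flat=iV-(\cL+1)\Pi$, so that $i(\Delta-1+V^\flat)=\cL(1-\Pi)-\Pi$. The operator $Z=\sw^{-1}iV^\flat\sw^{-1}$ is bounded on $L^2$. Let
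\[
\cK_0\psi(s)=\int_{s_1}^s\sw e^{i(s-s')(\Delta-1)}\sw\psi(s')\,ds'.
\]

\begin{lemma}\label{res}
The operator $1-\cK_0Z$ is invertible on $L^2([s_1,s_2];L^2)$, uniformly in $s_1<s_2$.
\end{lemma}

This is also proved in the Appendix.

\begin{proposition}\label{lin}
Let $\ve_0$ and $t_0$ be small. Assume \eqref{range} on $[t_1,t_2]\subset(0,t_0]$. Assume also that $\int_J|m|ds\le\ve_0$ for each bubble and each subinterval $J$ with $\int_Jds\le1$. Then every $D\in\bS([t_1,t_2])$ satisfies
\[
\|D\|_\bS\ls\|D(t_1)\|+\|(i\partial_t+\Delta_A+\cV)D\|_{\bS'}+\sum_k\|\Pi\cT_k^{-1}D\|_{L^2_sL^2}.
\]
\end{proposition}

\begin{proof}
By H\"older's inequality and scaling,
\begin{equation}\label{loc}
\|\sw\cT_k^{-1}D\|_{L^2_sL^2}\ls\|D\|_\bS,\qquad\|\lambda_k^{-2}\cT_k\sw\psi\|_{\bS'}\ls\|\psi\|_{L^2_sL^2}.
\end{equation}
Replace $V$ by $V^\flat$ in $\cV$. The source which this creates is bounded by the last term of the claim. Put $\psi_k=\sw\cT_k^{-1}D$ and $ds_k=dt/\lambda_k^2\approx ds$. Duhamel's formula gives
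\[
\psi_k=\psi_k^0+\sum_j(\cK_{kj}+o(1))Z\psi_j,\qquad\cK_{kj}\psi(t)=\int_{t_1}^tK_{kj}(t,t')\psi(t')\,ds_j(t').
\]
Here $K_{kj}(t,t')=\sw\cT_k(t)^{-1}e^{i(t-t')\Delta}\cT_j(t')\sw$, the operator $o(1)$ accounts for $A$, and $\psi_k^0$ is bounded in $L^2_sL^2$ by the right side of the claim. By Lemma \ref{res} and \eqref{loc}, it suffices to show that $\cK_{kk}-\cK_0$ (in the variable $s_k$) and $\cK_{kj}$, $j\ne k$, tend to $0$ in norm as $\ve_0,t_0\to0$.

Let $\sigma=1/t'-1/t$. By unitarity and the dispersive estimate, all these kernels have operator norm $O(\la\sigma\ra^{-d/2})$, which is integrable. By Schur's test we may therefore restrict to $b^{-1}\le\sigma\le b$, for a fixed large $b$.

For $j=k$, with primes denoting values at $t'$, the integral kernel is
\[
\sw(y)\sw(y')\Big(\frac{\lambda\lambda'}{4\pi i(t-t')}\Big)^{d/2}\exp i\Big(\frac{|\alpha-\alpha'+\lambda y-\lambda'y'|^2}{4(t-t')}-\Theta(y)+\Theta'(y')\Big).
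\]
By \eqref{range}, \eqref{ode} and the assumption on $m$, the quantities
\[
\frac\lambda{\lambda'}-1,\quad\frac{\alpha-\alpha'}\lambda,\quad\lambda\beta,\quad\lambda\mu,\quad\theta-\theta'-(s_k-s_k'),\quad\frac{t-t'}{\lambda\lambda'}-(s_k-s_k')
\]
tend to $0$ uniformly. So the difference with the kernel of $\cK_0$ tends to $0$ in the Hilbert--Schmidt norm.

For $j\ne k$, by the Cauchy--Schwarz inequality it suffices to show that
\[
\int_{0\le\sigma\le b}\|K_{kj}(t,t')\vf\|^2ds(t)\le o(1)\|\vf\|^2
\]
uniformly in $t'$. Rescale space by $t'$. The time interval then has length $O(b)$, and the two weights are centered at a distance $\approx1/t'$ from each other. Frequencies above $N$ contribute $O(N^{-1})$, by local smoothing. The lower frequencies are propagated by a uniformly Schwartz kernel, so they contribute $o(1)$ for fixed $N$.
\end{proof}

We apply this to \eqref{eqR}. Assume that the $x_k$ are regular of order $\kappa_0$ and that \eqref{orth} holds. Put
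\[
X=\|R\|_{\bS([t_1,t])}+t^{\kappa_0}+t^{3/2+\nu},
\]
and suppose that $X$ is small. By \eqref{reg}, \eqref{loc} and interpolation,
\begin{equation}\label{ej}
\|\se_j\|_{L^j_s}\ls X\quad(2\le j\le p),\qquad\|\cE\|_{L^1_s}\ls X^2.
\end{equation}
In particular, \eqref{m1} verifies the assumption on $m$ in Proposition \ref{lin}. By \eqref{m1}, the first term on the right of \eqref{eqR} is $O(\sum_k\|M_k\|_{L^2_s}+X^2+t^{3/2+\nu})$ in $\bS'$. By \eqref{H1}, $\|H_1\|_{\bS'}\ls t^{\kappa_0}$. By \eqref{H2},
\[
\|H_2\|_{\bS'}\ls\big(\ve+C_\ve(\|z\|_{L^p_{t,x}}+X)^{4/d}\big)\|R\|_\bS.
\]
Finally, $\|\Pi\cT_k^{-1}R\|\ls|M_k|+\|\sw_kz\|+e^{-c/t}$. Absorbing the small terms, we obtain
\begin{equation}\label{key}
\|R\|_{\bS([t_1,t])}\ls\|R(t_1)\|+t^{\kappa_0}+t^{3/2+\nu}+\sum_k\|M_k\|_{L^2_s([t_1,t])}.
\end{equation}

\section{Construction of multi-bubble Bourgain--Wang solutions}\label{s4}

\subsection{Bootstrap estimates}
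Let the $x_k$ be regular of order $\kappa_0>\kappa_d$. For $d\le2$, Lemma \ref{z}$(iv)$ gives $\kappa_0=n+\frac{d+1}2$. Choose $\kappa$ and $q$ such that
\[
\frac2q<\kappa<\min\Big(\kappa_0,\frac32+\nu\Big),
\]
and put
\[
\iota=\min\big(2\kappa-1,\ q\kappa-2,\ \kappa+\nu-\tfrac12,\ 1+\nu\big)>0.
\]
For $d\le2$ we require in addition that $\frac34<\kappa<\min(n+\frac{d-1}2,\nu+\frac12)$, and we take $q$ so close to $3$ that $\iota>\kappa-\frac12$.

By \eqref{reg}, there are arbitrarily small $t_1$ with $\sum_k\|\sw_kz(t_1)\|\ls t_1^{\kappa_0+1/2}$. At such a time we take the exact parameters, and choose $R(t_1)=\sum_k\cT_k\vf_k$ with $\vf_k\in\cN$ so that all $\Pi\eta_k(t_1)$ vanish. This is a linear system whose matrix is exponentially close to the identity. Therefore
\begin{equation}\label{init}
\|R(t_1)\|+t_1\|\nabla R(t_1)\|\ls\sum_k\|\sw_kz(t_1)\|+e^{-c/t_1},\qquad|\widetilde M_k(t_1)|\ls t_1^{2\kappa_0+1}.
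\end{equation}
Let $u$ be the solution with this datum.

\begin{proposition}\label{boot}
There is $t_0>0$, independent of $t_1$, such that $u$ and its decomposition exist on $[t_1,t_0]$. On this interval,
\begin{equation}\label{Rb}
\|R\|_{\bS([t_1,t])}\le t^\kappa\quad(d\ge3),\qquad\|R(t)\|\le t^{\kappa+1/2}\quad(d\le2),
\end{equation}
and for each $k$,
\begin{equation}\label{par}
|\beta|+|\mu-w_k|\ls t^\iota,\qquad|\lambda-w_kt|+\Big|\alpha-x_k-2\int_{t_1}^tA_k\Big|\ls t^{1+\iota}.
\end{equation}
If $\iota>1$, then also $|\theta-\vartheta_k+w_k^{-2}t^{-1}|\ls t^{\iota-1}+t$.
\end{proposition}

\begin{proof}
We assume \eqref{range}, \eqref{Rb} and $|\beta|+|\mu-w_k|\le1$ on an interval $[t_1,t_2]$, and we improve these bounds. Note that $\se=o(1)$, since $z\in C([0,t_0];L^2)$. Unless indicated otherwise, time integrals are over $[t_1,t]$.

\emph{Step 1: local norms.} We claim that
\begin{equation}\label{locn}
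\int\se_j^j\,ds\ls t^{j\kappa}\quad(2\le j\le p),\qquad\int\cE\,ds\ls t^{2\kappa}.
\end{equation}
For $d\ge3$ this is \eqref{ej}. For $d\le2$, let $J$ be an interval of length at most $ct^2$ at time $t$. Then $U+z$ is small in $L^p(J\times\R^d)$. Let $Y=\|R\|_{L^p(J\times\R^d)}$. By \eqref{m1}, $\int_J|m|ds\ls t^{\kappa+1/2}+Y^{p-1}$. So \eqref{str} and \eqref{eqR} give $Y\ls t^{\kappa+1/2}+Y^{p-1}$. By continuity, $Y\ls t^{\kappa+1/2}$. We sum over the $O(1/t)$ such intervals in $[t/2,t]$, and then dyadically. This gives
\begin{equation}\label{locl}
\int\|R\|_{L^p}^p\,dt\ls t^{p(\kappa+1/2)-1},\qquad\int\se_j^j\,ds\ls t^{j(\kappa+1/2)-1},
\end{equation}
which implies \eqref{locn}. In all dimensions $u\in L^p_{t,x}$ on $[t_1,t_2]$, so the solution continues.

\emph{Step 2: parameters.} We have $\int\se\,ds\ls t^{\kappa-1/2}$. Proposition \ref{mass}, \eqref{init} and Gronwall's lemma give
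\[
|\widetilde M|\ls t^{2\kappa+1}+t^{q\kappa}+t^{\kappa+\nu+3/2}\ls t^{2+\iota},\qquad\text{and hence}\quad|M|\ls t^{2+\iota}+\se^2.
\]
Lemma \ref{mod} now yields
\[
\int|m|\,ds\ls t^{1+\iota}+t^{1+\nu},\qquad\int(|m_4|+|m_5|)\,ds\ls t^{1+\iota}.
\]
We integrate \eqref{ode}, first for $\beta,\mu$, then for $\lambda,\alpha$, and last for $\theta$. This gives \eqref{par} and the bound on $\theta$. Since $A_k=o(1)$, the assumptions on the parameters are improved.

\emph{Step 3: the remainder for $d\ge3$.} By Step 2, $\|M_k\|_{L^2_s}\ls t^{3/2+\iota}+o(1)\|\se\|_{L^2_s}$. This is $o(1)t^\kappa$, because $3/2+\iota>\kappa$. So \eqref{key} gives $\|R\|_{\bS([t_1,t])}\le o(1)t^\kappa$.

\emph{Step 4: the remainder for $d\le2$.} Let $\epsilon_k=\cT_k^{-1}R$ and
\[
\mathcal I=\|R\|^2+\sum_k\la B\epsilon_k,\epsilon_k\ra.
\]
Recall that $z$ is bounded, and use $2|z||R|\le|z|^2+|R|^2$ in $H_2$. Then the right side of \eqref{eqR} can be written as $F+H$, where
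\[
\|F\|_{L^1L^2}\ls t^{n+d/2}+t^{1+\iota}+t^{1+\nu}\le o(1)t^{\kappa+1/2},\qquad|H|\ls|R|+|U|^{4/d-1}|R|^2+|R|^{p-1}.
\]
We have
\[
\frac d{dt}\|R\|^2=2\sum_k\lambda_k^{-2}\la iV\epsilon_k,\epsilon_k\ra-2\la i(F+H),R\ra.
\]
The first sum is cancelled by \eqref{Bid}. The potential of one bubble is exponentially small near the others. With $|m|$ summed over the bubbles, we get
\[
|\dot{\mathcal I}|\ls\|F\|\|R\|+(1+t^{-2}|m|)\|R\|^2+\int_{\R^d}|H|\Big(|R|+\sum_k|\cT_kB\epsilon_k|\Big)dx.
\]
By H\"older's inequality, $H^1\subset L^p$ and \eqref{locl}, the terms of degree at least three in $R$ integrate to $O(t^{3(\kappa+1/2)-1})$. Hence $\mathcal I(t)\le o(1)t^{2\kappa+1}$.

Split $\R^d$ into the $K$ regions closest to each $x_k$, and apply Lemma \ref{B} to the restriction of $R$ to each region. Since $B$ and $\Pi$ are localized, this gives $\|R\|^2\ls\mathcal I+\sum_k\|\Pi\epsilon_k\|^2+e^{-c/t}$. Finally, $\|\Pi\epsilon_k\|\ls|M_k|+t^{n+1+d/2}\le o(1)t^{\kappa+1/2}$. This improves \eqref{Rb}.
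\end{proof}

\subsection{Proof of existence}
Let $t_1\to0$ along a sequence, and call the solutions $u_j$. By Proposition \ref{boot},
\begin{equation}\label{unif}
\min_{\theta_1,\dots,\theta_K}\Big\|u_j(t)-\sum_ke^{i\theta_k}S_k(t)-z(t)\Big\|\le\ve(t),
\end{equation}
where $\ve(t)\to0$ as $t\to0$, independently of $j$. If $\iota>1$, this holds with all $\theta_k=0$.

On compact subintervals of $(0,t_0]$, the $u_j$ are bounded in $\bS\cap L^2H^{1/2}_{-1}$, by Step 1 and \eqref{str}. By the equation and the Aubin--Lions lemma, a subsequence converges to some $u$ almost everywhere, and weakly in $L^2$ at each time. Then $f(u_j)\rightharpoonup f(u)$ in $L^{p'}_{t,x}$. So Duhamel's formula passes to the limit, and $u$ is a solution satisfying \eqref{unif}.

Together with Lemma \ref{z}, this proves Theorem \ref{main}$(i)$ and the first part of Theorem \ref{low}. We can arrange $\iota>1$ in each of the following cases:
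\begin{itemize}
\item $d\ge5$, $\kappa_0>3/2$ and $\nu>0$, by taking $\kappa>3/2$;
\item $d=4$, $\Phi=0$ (so $\nu=1$) and $\kappa_0>1$, by taking $\kappa>1$ and $q$ close to $3$;
\item $d\le2$, $n\ge2$ and $\nu>1/2$, by the same choice.
\end{itemize}
This gives existence in Theorem \ref{main}$(ii)$, Theorem \ref{nls}$(ii)$, and the rest of Theorem \ref{low}.\qed

\begin{proof}[Proof of Theorem \ref{nls}$(i)$]
Here $z\in C([0,t_0];H^1)$. By \eqref{init} and Hardy's inequality, $g=(z+R)(t_1)$ is bounded in $H^1$. Let $S=\sum_kS_k(t_1)$, and let $\mathcal H(u)=\frac12\|\nabla u\|^2-\frac1p\|u\|_{L^p}^p$ be the energy. By convexity of $|\cdot|^p$,
\[
\mathcal H(S+g)\le\mathcal H(S)-\la\Delta S+f(S),g\ra+\tfrac12\|\nabla g\|^2.
\]
We have $\Delta S_k+f(S_k)=-i\partial_tS_k\in\cT_k(i\cN)$ and $\Pi\eta_k(t_1)=0$. So the middle term is exponentially small, and $\mathcal H(u_j)\le C$. Conservation of energy and the Gagliardo--Nirenberg inequality give
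\[
\|\nabla u_j\|^2\ls t^{-2}+\|R\|^{4/d}\|\nabla R\|^2\ls t^{-2}+o(1)\|\nabla u_j\|^2.
\]
The bound $\|\nabla u_j(t)\|\ls1/t$ passes to the limit, and $H^1$ regularity persists. The lower bound holds because, by \eqref{unif}, a fixed amount of mass lies at frequencies $\gtrsim1/t$.
\end{proof}

\section{Uniqueness of multi-bubble Bourgain--Wang solutions}\label{s5}

Let $d\ge5$, $\kappa_0>3/2$ and, without loss of generality, $0<\nu\le1$. Fix
\[
3/2<\kappa<\min(\kappa_0,3/2+\nu,2),\qquad\delta=\min(2\kappa-3,\nu).
\]
Put $\bar\se=\se+t^{2+\nu}$. In these dimensions $\cE=\bar\se^2$ and $|m|\ls\bar\se$.

\subsection{From convergence to a rate}
Let $u$ be any solution with $\|u-\sum_kS_k-z\|\to0$ as $t\to0$. For small $t$, the implicit function theorem gives parameters satisfying \eqref{orth}. As $t\to0$, the left side of \eqref{range} tends to $0$, and so do $\theta-\vartheta_k+w_k^{-2}t^{-1}$, $\|R\|$ and $\se$.

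\begin{lemma}\label{rate}
We have $\|R\|_{\bS((0,t])}+\|\bar\se\|_{L^2_s((0,t])}\ls t^\kappa$ and $\int_0^t|m|ds\ls t^{1+\delta}$. Moreover, \eqref{par} holds with $t_1=0$ and $\iota=1+\delta$.
\end{lemma}

\begin{proof}
Let $b=t\mu-\lambda=o(1)$. By \eqref{ode}, $\lambda^2\dot b=4tm_5/\lambda+bm_1$. So Lemma \ref{mod} gives
\[
\lambda^2\frac d{dt}(Mb)=-\frac{8t}{\lambda\|yQ\|^2}M^2+o(1)\bar\se^2,\qquad|M(t)|\ls|M(t_1)|+\int_{t_1}^t\bar\se^2ds.
\]
Integrating the first relation and using the second, we find
\[
\int_{t_1}^tM^2ds\ls|M(t_1)|+o(1)\int_{t_1}^t\bar\se^2ds.
\]
Insert this in \eqref{key} and use \eqref{ej}. A continuity argument gives
\[
\|R\|_{\bS([t_1,t])}\ls\|R(t_1)\|+\sum_k|M_k(t_1)|^{1/2}+t^\kappa.
\]
Letting $t_1\to0$ proves the first claim. Then $|M|\ls t^{2\kappa}$, and \eqref{m1} gives the second claim.

By \eqref{ode} and \eqref{m2},
\[
|\dot\beta|+|\dot\mu|\ls t^{-3}(|M|+\bar\se^2)+(t^\nu+t^{-2}|m|)(1+|\beta|+|\mu|).
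\]
The coefficients on the right have integrals $O(t^{1+\delta})$ over $(0,t)$. So $\beta$ and $\mu$ converge at this rate to limits $\beta_0$ and $\mu_0$. Then \eqref{ode} gives $\lambda/t\to\mu_0$ and $(\alpha-x_k)/t\to2\beta_0$. Hence $\mu_0=w_k$ and $\beta_0=0$, and \eqref{par} follows.
\end{proof}

\subsection{Control of the difference}
Let $u,u'$ be two such solutions, and write $[X]=X-X'$ for any quantity $X$. Now $\bar\se$ and $|m|$ denote sums over both solutions and all bubbles. Put
\[
\fg=\sum_k\Big(|[\theta_k]|+\frac{|[\beta_k]|+|[\mu_k]|}t+\frac{|[\lambda_k]|+|[\alpha_k]|}{t^2}\Big),\qquad\se_*=\sum_k\|\sw_k[R]\|+\fg\bar\se.
\]
By Lemma \ref{rate}, $\fg\to0$ as $t\to0$, and the numbers
\[
G=\sup_{t\le t_0}\fg(t),\qquad Y=\sup_{t\le t_0}t^{-\kappa}\|[R]\|_{\bS((0,t])}
\]
are finite. We show that both vanish.

\emph{The parameters.} To avoid differentiating the radiation, we compare the modulation equations in the original variables. For $g=u-U_k$ and $\psi\in i\cN$,
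\[
\la\eta_k,\psi\ra=\la g,\cT_k\psi\ra,\qquad\la i\cQ(\eta_k),\psi\ra=\lambda_k^2\big\la i\big(f(U_k+g)-f(U_k)-f'(U_k)g\big),\cT_k\psi\big\ra.
\]
Along the segment joining the two sets of parameters, the derivative of $U_k$ is $O(\fg\la y\ra^2|U_k|)$. That of $\cT_k\psi$ is $O(\fg t^{-d/2}Q^{1-\ve})$. Since $4/d\le1$,
\begin{equation}\label{lip}
|f'(U+g)-f'(U)|\ls|U|^{\frac4d-1}|g|,\qquad|f'(U+g)-f'(U)-f''(U)g|\ls|U|^{\frac4d-2}|g|^2.
\end{equation}
We vary first $g$ and then the parameters. It follows that the pairings linear in $\eta_k$ differ by $O(\se_*)$, and that $[\la i\cQ(\eta_k),\psi\ra]=O(\bar\se\se_*)$. The coefficients of $\cP$ do not depend on $\theta$, so they differ by $O(t^{3+\nu}\fg\la y\ra^C)$. Subtracting the linear systems in the proof of Lemma \ref{mod}, we get
\[
|[m]|\ls|[M]|+\bar\se\se_*+t^{3+\nu}\fg,\qquad t^2\Big|\frac d{dt}[M]\Big|\ls\bar\se\se_*.
\]
Since $\int_0^t\bar\se\se_*ds\ls(Y+G)t^{2\kappa}$, this gives
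\begin{equation}\label{dm}
|[M]|\ls(Y+G)t^{2\kappa},\qquad\int_0^t|[m]|\,ds\ls(Y+G)t^{2+\delta}.
\end{equation}
Subtracting the equations \eqref{ode} gives
\[
\begin{aligned}
|[\dot\beta]|+|[\dot\mu]|&\ls t^{-3}|[m]|+t^{-2}|m|\fg,\\
|[\dot\lambda]|+|[\dot\alpha]|&\ls|[\beta]|+|[\mu]|+t^{-1}|[m]|+|m|\fg,\\
|[\dot\theta]|&\ls t^{-3}|[\lambda]|+|[\beta]|+t^{-2}|[m]|+|m|\fg.
\end{aligned}
\]
Integrating these from $0$, in this order, we obtain $G\ls t_0^\delta(Y+G)$.

\emph{The remainder.} Let $\mathcal F(U,R)=f(U+z+R)-\sum_kf(U_k)$. Then $(i\partial_t+\Delta_A+\cV)[R]$ equals
\[
\sum_k\big[\lambda_k^{-2}\cT_k(\cM_k-\cP_k)Q\big]-\big(\mathcal F(U,R)-\mathcal F(U,R')-\cV[R]\big)-\big(\mathcal F(U,R')-\mathcal F(U',R')\big).
\]
We estimate the three terms in $\bS'((0,t])$. The first is $O((Y+G)t^{2+\delta}+Gt^\kappa)$, by \eqref{dm}. The second is at most $(C\ve+o(1)C_\ve)Yt^\kappa$, by \eqref{H2}. For the third, differentiate along the segment of parameters. The derivative is $\sum_k(f'(U+z+R')-f'(U_k))\partial U_k$. By \eqref{lip} and \eqref{loc}, it is $O(Gt^\kappa)$.

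Also $\|\Pi\cT_k^{-1}[R]\|\ls|[M_k]|+\fg\bar\se$. Proposition \ref{lin}, with $t_1\to0$ and $\ve$ small, now gives $Y\ls G$. Hence $Y=G=0$ for small $t_0$, and $u=u'$. Together with Lemma \ref{z}, this completes the proofs of Theorems \ref{main} and \ref{nls}.\qed

\section{Appendix}

\subsection{Inequalities for the ground state}
Until the last subsection, $d\ge3$. A dot now denotes $\partial_\xi=r\partial_r$, where $r=|y|=e^\xi$. Set
\[
h=-\frac{rQ'}Q,\quad\chi=h-\frac d2,\quad g=\dot\chi,\quad W=r^2Q^{4/d},\quad W_0=\frac{2W}{d+2},\quad P=g-W_0,\quad\varrho=r^{d-2}Q^2.
\]
The equation for $Q$ gives
\begin{equation}\label{Qode}
\begin{gathered}
g=h^2-(d-2)h+W-r^2,\qquad\dot W=-\tfrac4d\chi W,\qquad\dot\varrho=-2(\chi+1)\varrho,\\
\dot g=2(\chi+1)g-\tfrac4d\chi W-2r^2,\qquad\dot P=2(\chi+1)P+2W_0-2r^2.
\end{gathered}
\end{equation}
Near $0$, the functions $h$ and $P$ are $O(r^2)$. At infinity, the Bessel asymptotics of $Q$ give $h=r+\frac{d-1}2+O(1/r)$, and so $P=r+O(1)$.

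\begin{lemma}\label{Qin}
We have $0<P\le r$. Moreover, $W<\frac{d(d+2)}4\cosh^{-2}(\xi-\xi_0)$ for some $\xi_0$.
\end{lemma}

\begin{proof}
The Pohozaev function $\varrho P$ vanishes at both ends. Its derivative $2\varrho r^2(\frac2{d+2}Q^{4/d}-1)$ changes sign once, from $+$ to $-$. So $P>0$, and $\chi$ is increasing.

Next let $J=g-\frac2dh(d-h)$. By \eqref{Qode}, $\partial_\xi(\varrho J)=\frac4d\varrho h(h-r^2)$. At a negative minimum of $\varrho J$ we would have $h=r^2$ and $g\ge2r^2=2h$, and then $J>0$. Hence $J\ge0$, that is, $\dot\chi\ge\frac d2-\frac2d\chi^2$. Let $\chi(\xi_0)=0$. By comparison, $|\chi|\ge\frac d2|\tanh(\xi-\xi_0)|$. Therefore $W\le W(\xi_0)\cosh^{-2}(\xi-\xi_0)$. Since $P>0$,
\[
W(\xi_0)=\frac4d\int_{-\infty}^{\xi_0}|\chi|W\,d\xi<\frac{2(d+2)}d\int_{-d/2}^0|\chi|\,d\chi=\frac{d(d+2)}4.
\]

Finally, suppose that $P/r$ exceeds $1$ somewhere. Then it has an interior maximum. With $\chi_1=\chi+\frac12$, we have $r\partial_\xi(P/r)=2(\chi_1P+W_0-r^2)$. At the maximum, the first and second order conditions read
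\[
\chi_1P=r^2-W_0,\qquad P^2-r^2+W_0\big(P-1-\tfrac4d\chi\big)\le0.
\]
Let $\epsilon=P-\chi_1$. The first condition gives $0<W_0\le P\epsilon$. The second gives $\frac{d-4}2P\le\frac{d-2}2-2\epsilon$. The first identity in \eqref{Qode} becomes $\frac{d-2}2W_0=\frac{(d-1)(d-3)}4+\epsilon(\chi_1+1)$. Combining these,
\[
\frac{(d-1)(d-3)}4\le\epsilon\Big(\frac{d-4}2P+\epsilon-1\Big)\le\epsilon\Big(\frac{d-4}2-\epsilon\Big).
\]
The right side is negative for $d=3,4$, and at most $(d-4)^2/16$ for $d\ge5$. Both are impossible.
\end{proof}

\subsection{The spectral gap}

\begin{lemma}\label{gap}
Let $0<\omega\le1$. Let $u,v$ be smooth and real, with $L_+u=\omega v$ and $L_-v=\omega u$. Assume that $u-v$ and $(1-\omega)u$ are in $L^2$, and that $\partial^\upsilon u,\partial^\upsilon v=O(r^{2-d-|\upsilon|})$ at infinity. Then $u=v=0$.
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ are radial multiples of one spherical harmonic, of degree $\ell$.

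\emph{The case $\ell\ge1$.} The pair $(u,v)$ lies in the kernel of the quadratic form
\[
\mathfrak q=\int|\nabla u|^2-(1+\tfrac4d)Q^{4/d}u^2+|\nabla v|^2-Q^{4/d}v^2+(1-\omega)(u^2+v^2)+\omega(u-v)^2.
\]
In the variable $\xi$, the form of $-\Delta-bQ^{4/d}$ becomes that of $-\partial_\xi^2+(\ell+\frac d2-1)^2-bW$. The eigenvalues of $-\partial_\xi^2-n(n+1)\cosh^{-2}\xi$ are $-(n-j)^2$, for integers $0\le j<n$. By Lemma \ref{Qin}, $W$ lies strictly below a translate of $n(n+1)\cosh^{-2}\xi$ with $n=\frac d2$. The same holds for $(1+\frac4d)W$ with $n=\frac d2+1$.

So $\mathfrak q$ is positive definite if $\ell\ge2$. If $\ell=1$, it is positive definite on a subspace of codimension one. In that case $\mathfrak q(\partial_1Q,-\ve y_1Q)=-\omega\ve\|Q\|^2+O(\ve^2)<0$ for small $\ve>0$. A nonzero kernel vector would then give a plane on which $\mathfrak q\le0$, which is impossible.

\emph{The case $\ell=0$.} We remove the generalized kernel by a Darboux transformation; compare \cite{CGNT} for $d=1$. Let $F=r^{-2}\partial_\xi(v/Q)$, $Y=\dot F$ and $\Psi=Q^{-1}L_+L_-v$. Then $L_-v=-Q(\dot F-2\chi F)$, and \eqref{Qode} gives
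\[
\Psi=4F+r^{-2}\Big(\ddot Y-(4\chi+2)\dot Y+\big(4\chi(\chi+1)-4g+\tfrac4dW\big)Y\Big).
\]
Differentiate, and use the formula for $\dot g$ once more. The result is
\begin{equation}\label{dar}
r^2\dot\Psi=\big(\partial_\xi-2(\chi+1)\big)\Big(\ddot Y-2(\chi+1)\dot Y-\big(6g-4\chi-\tfrac4dW\big)Y\Big).
\end{equation}
Define
\[
V_2=(\chi-1)^2+g,\qquad V_1=V_2+4g-\tfrac4dW\ge V_2+4P,\qquad\psi_1=\varrho^{1/2}Y.
\]
The right side of \eqref{dar} equals $-\varrho^{-1}\partial_\xi\big(\varrho^{1/2}(-\ddot\psi_1+V_1\psi_1)\big)$. The left side equals $\omega^2r^4F$. Define $\psi_2$ by the first of the equations
\begin{equation}\label{sys}
-\ddot\psi_1+V_1\psi_1=\omega r^2\psi_2,\qquad-\ddot\psi_2+V_2\psi_2=\omega r^2\psi_1.
\end{equation}
Then \eqref{dar} says that $(\chi-1)\psi_2-\dot\psi_2=\omega\varrho^{1/2}r^2F$. Applying $\partial_\xi+\chi-1$ gives the second equation in \eqref{sys}.

As $r\to0$, $\psi_1$ and $\psi_2$ are $O(r^{d/2-1})$. As $r\to\infty$, they are $O(r^{1-d/2})$. For $\psi_1$ this follows from its definition. For $\psi_2$ it follows from $\varrho^{1/2}r^2\psi_2=\omega\int_\xi^\infty\varrho r^4F\,d\xi'$.

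Let $b=\max(\frac12,1-\frac1r)$ and $X=\chi-1-bP$. This function is bounded. Put $\Gamma_j=V_j+\dot X-X^2$. By \eqref{sys},
\begin{equation}\label{ric}
\partial_\xi\sum_j\psi_j(\dot\psi_j+X\psi_j)=\sum_j(\dot\psi_j+X\psi_j)^2+\Gamma_1\psi_1^2+\Gamma_2\psi_2^2-2\omega r^2\psi_1\psi_2.
\end{equation}
We have $\Gamma_1\ge\Gamma_2+4P$. By \eqref{Qode}, $\Gamma_2=2(1-b)W_0+\Gamma(P)$, where
\[
\Gamma(P)=2br^2+(2-4b-\dot b)P-b^2P^2.
\]
We claim that $\Gamma>0$ and $\Gamma(\Gamma+4P)\ge r^4$ for $0\le P\le r$. The function $\Gamma$ is concave in $P$, and a geometric mean of positive concave functions is concave. So it suffices to check the endpoints.
\begin{itemize}
\item At $P=0$, $\Gamma=2br^2\ge r^2$.
\item At $P=r<2$, $\Gamma=\frac34r^2$ and $\Gamma+4P\ge\frac{11}4r^2$.
\item At $P=r>2$, $\Gamma=r^2-2r+2$ and $\Gamma(\Gamma+4P)=r^4+4$.
\end{itemize}
By Lemma \ref{Qin}, it follows that $\Gamma_j>0$ and $\Gamma_1\Gamma_2>r^4$. So the right side of \eqref{ric} is positive unless $\psi_1=\psi_2=0$.

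Since $\psi_j\to0$ at both ends, the boundary terms in \eqref{ric} vanish along suitable sequences. Hence $\psi_1=0$, $F$ is constant, and $v=c_1Q+c_2r^2Q$. Then $\omega^2v=L_+L_-v=8c_2Q$ forces $v=0$, and so $u=0$.
\end{proof}

\subsection{Proof of Lemma \ref{res}}
We complexify, and let $\cL_0=i(\Delta-1)$ act on pairs $(\vf_1,\vf_2)$ of real and imaginary parts. The operator $\sw(\zeta-\cL_0)^{-1}\sw$ is compact and analytic for ${\rm Re}\,\zeta>0$. Since $d\ge3$, it extends continuously to ${\rm Re}\,\zeta\ge0$, and it tends to $0$ at infinity. This is the free limiting absorption principle; see \cite{Ag,ES}. By the Laplace transform and Plancherel's theorem, it suffices to show that $1-\sw(\zeta-\cL_0)^{-1}\sw Z$ is invertible for every $\zeta$ with ${\rm Re}\,\zeta\ge0$.

If it is not, the Fredholm alternative gives $\vf\ne0$ with $\sw\vf\in L^2$ and $\vf=(\zeta-\cL_0)^{-1}iV^\flat\vf$. The source is smooth and decays exponentially. We have $\cL(1-\Pi)\vf-\Pi\vf=\zeta\vf$. So $\Pi\vf=0$ and $\cL\vf=\zeta\vf$.

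If ${\rm Re}\,\zeta>0$ or $\zeta=0$, then $\vf\in H^2$. This contradicts \eqref{coer}, since $\cL$ is skew for the form of $L$.

Otherwise $\zeta=i\omega$, and by conjugation we may assume $\omega>0$. Then $u=\vf_1$ and $v=-i\vf_2$ solve $L_+u=\omega v$ and $L_-v=\omega u$. Moreover, $u\pm v$ is the image of an exponentially decaying function under the resolvent of $-\Delta$ at $\pm\omega-1$. If $\omega\le1$, Lemma \ref{gap} gives $\vf=0$.

If $\omega>1$, then $u-v$ decays exponentially and $u+v$ satisfies a radiation condition. The system is real and symmetric, so ${\rm Im}\int_{|y|=r}(\bar u\partial_ru+\bar v\partial_rv)=0$. The far field of $u+v$ therefore vanishes, and $\vf\in L^2$ by \cite{Ag}. Now we use Kim's theorem \cite[Theorem 1.1]{K}: the linearized operator at the positive ground state of an energy-subcritical pure power NLS has no eigenvalue $i\omega$ with $|\omega|>1$. Hence $\vf=0$.\qed

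\subsection{Proof of Lemma \ref{B}}
Here $d\ge1$. Let $\Pi_c=1-\Pi$ and
\[
\tilde L=\Pi_c^*L\Pi_c+\Pi^*\Pi=1-\Delta-\tilde V.
\]
By \eqref{coer}, $\tilde L$ is coercive on $H^1$. Also $\tilde L\Pi_c=L\Pi_c$, and $\tilde V-V$ has finite rank with an exponentially decaying kernel.

For real $\tau$, let $\cR(\tau)=(\tilde L+i\tau)^{-1}$ and $\cR_0(\tau)=(1-\Delta+i\tau)^{-1}$. By the Lax--Milgram lemma, $\cR(\tau)$ is uniformly bounded, and $\cR(\tau)^*=\cR(-\tau)$. We have
\[
\cR-\cR_0=\cR_0(\tilde V+\tilde V\cR\tilde V)\cR_0.
\]
After conjugation by $e^{\pm c\la y\ra}$, the operator $\cR_0$ has norm $O(\la\tau\ra^{-1})$ on $L^2$, and norm $O(\la\tau\ra^{-1/2})$ from $L^2$ to $H^1$. So $e^{c\la y\ra}(\cR-\cR_0)e^{c\la y\ra}:L^2\to H^1$ has the integrable norm $O(\la\tau\ra^{-3/2})$. Define a symmetric operator $\tilde G$ by
\[
\la\tilde G\vf,\psi\ra=\lim_{n\to\infty}\frac1\pi\int_{-n}^n\la\cR(\tau)i\vf,i\psi\ra\,d\tau.
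\]
With $\cR_0$ in place of $\cR$, this formula gives the identity. Hence $\tilde G-1$ has the required mapping property.

Since $\cR_0=(1-\cR_0\tilde V)\cR$, we have
\[
\la\cR\psi,\psi\ra=\la\tilde L\cR\psi,\cR\psi\ra\gtrsim\|\cR_0\psi\|_{H^1}^2.
\]
The integral of the right side over $\tau$ is $\pi\|\psi\|^2$. So $\tilde G\ge c$. Moreover, $\la\cR\tilde L\vf,i\vf\ra=-\tau\la\cR i\vf,i\vf\ra$ is odd in $\tau$. So $\la\tilde G(-i\tilde L\vf),\vf\ra=0$.

Set $B=\Pi_c^*\tilde G\Pi_c-1$. The lower bound in the lemma follows from $\tilde G\ge c$. Since $\Pi_c\cL=-i\tilde L\Pi_c$, we have $\la(1+B)\cL\vf,\vf\ra=0$. This is the identity in the lemma, because $\la\cL\vf,\vf\ra=\la iV\vf,\vf\ra$.\qed

\end{document}
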